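\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{exo}[propn]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bV}{\mathbb{V}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
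\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cyc}{\mathfrak{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}

\begin{document}
\title[Parallel Chern torsion]{3-symmetric spaces, twistor spaces, and parallel Chern torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the almost Hermitian manifolds whose Chern connection has parallel torsion. This removes two hypotheses, the quasi-K\"ahler condition and parallel curvature, from the classification of Riemannian $3$-symmetric spaces by Murphy and Nagy. It also removes integrability from a recent normal form of Ni. The building blocks are $3$-symmetric spaces, nearly K\"ahler $6$-manifolds, twistor spaces, a family of homogeneous spaces attached to each compact simple Lie algebra, and two explicit constructions over K\"ahler and hyperk\"ahler manifolds.

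In particular we classify almost K\"ahler manifolds with parallel torsion in every dimension. We also parametrise the $3$-symmetric metrics on all spaces of Type III and IV.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ has exactly one Hermitian connection $D$ whose torsion has no component of type $(1,1)$, the Chern connection. Its torsion is a sum $\Theta=S+\tau$, where $S$ is complex linear and $\tau$ is complex antilinear in both arguments. The tensor $\tau$ is a multiple of the Nijenhuis tensor, and $S$ vanishes precisely when $M$ is quasi-K\"ahler. Writing $R$ for the curvature of $D$, the simply connected \emph{Riemannian $3$-symmetric spaces} are the complete, simply connected solutions of
\begin{equation}\label{three}
D\Theta=0,\qquad S=0,\qquad DR=0.
\end{equation}

The study of these spaces for semisimple groups goes back to Wolf and Gray \cite{WG}. The general case was settled by Murphy and Nagy \cite[Theorem 1.1]{MN}: every such space is a product of spaces of four types. The transvection algebra is semisimple for Type I and nilpotent of step at most two for Type II (see also \cite{DLV}). For Types III and IV it is a semi-direct product $V\rtimes\fl$, where $\fl$ is a simple Hermitian Lie algebra, non-compact or compact respectively, and $V$ comes from Satake's list \cite{Sa} or its compact dual.

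Parallel torsion alone is a much weaker requirement than \eqref{three}, and does not imply homogeneity. It has been understood in two main cases. Nearly K\"ahler manifolds have parallel torsion \cite{Ki}, and Nagy \cite{Na1} decomposed them into K\"ahler, homogeneous, six-dimensional and twistor factors. For integrable $J$, Ni and Zheng \cite{NZ} treated the case $DR=0$, and Ni \cite{Ni} has recently found a local normal form without that assumption. The almost K\"ahler case was known in dimension four \cite{AAD} and was posed as a problem in \cite{Na2}. Quasi-K\"ahler manifolds with parallel torsion are discussed, but not classified, in \cite[Section 3.1]{MN}.

\subsection{The main result}
We keep only the first equation in \eqref{three}. An isomorphism will always be an isometry preserving the almost complex structure, and products carry the product of both structures.

\begin{thm}\label{t1}
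The Chern connection of a connected almost Hermitian manifold $M$ has parallel torsion if and only if $M$ is locally isomorphic to a product with factors
\begin{itemize}
\item[(i)] non-K\"ahler Riemannian $3$-symmetric spaces of Type I, III or IV;
\item[(ii)] strict nearly K\"ahler manifolds of dimension six;
\item[(iii)] twistor spaces of quaternion-K\"ahler manifolds of non-zero scalar curvature, with the non-integrable almost complex structure and fibres of any radius;
\item[(iv)] spaces of Type IV$^*$;
\item[(v)] spaces of Type V;
\item[(vi)] at most one manifold of Type II$^*$.
\end{itemize}
If $M$ is complete and simply connected, it is globally isomorphic to such a product.
\end{thm}

The last three classes are defined in Section \ref{models}. A space of Type IV$^*$ is, as a Riemannian manifold, the product of a hyperk\"ahler manifold $N$ and a $3$-symmetric space fibring over $S^2$; the complex structure on $N$ is selected by the point of $S^2$. Spaces of Type V are homogeneous. Up to scale they depend on a compact simple Lie algebra and a complex number, and they are neither quasi-K\"ahler nor complex. A manifold of Type II$^*$ is given locally by the formula \eqref{metII}, in terms of K\"ahler manifolds, hyperk\"ahler manifolds, and a Lie algebra in which vectors of type $(1,0)$ commute with those of type $(0,1)$.

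\begin{rem}
When $J$ is integrable only the factor (vi) occurs, and the theorem reduces to Ni's normal form. That case already shows two limits to any classification. The Lie algebra in (vi) can be an arbitrary complex Lie algebra, so we do not list the possibilities. Moreover \eqref{metII} need not hold globally on a complete, simply connected manifold, as an elliptic bundle over a K3 surface shows \cite{Ni}. As in Berger's theorem, the K\"ahler, hyperk\"ahler, quaternion-K\"ahler and nearly K\"ahler manifolds in the statement are arbitrary building blocks.
\end{rem}

The proof starts from the observation that $\tau$ and an average of the $(1,1)$ part of $R$ always define a $3$-symmetric Lie algebra, even if $S\neq0$ and $DR\neq 0$. The algebraic splitting of Murphy and Nagy therefore applies. We show that $S$ respects this splitting, so that the manifold splits too. What remains of the curvature is controlled by Berger's list. Averaging curvature tensors goes back to Simons \cite{Si}, and the use of Berger algebras for connections with parallel torsion to Cleyton and Swann \cite{CS}.

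\subsection{Quasi-K\"ahler and almost K\"ahler manifolds}
For $S=0$ the last factor can be described without any Lie algebra.

\begin{cor}\label{cQK}
A quasi-K\"ahler manifold has parallel torsion if and only if it is locally a product of factors {\rm(i)--(iv)} and of a manifold $N\times\bC^k$, $k\geq0$, with
$$g=g_N+\sum_{j=1}^k|dw_j+a_j|^2 .$$
Here $N$ is K\"ahler, the $a_j$ are complex $1$-forms on $N$ with $da_j$ parallel and of type $(0,2)$, and the $(1,0)$-forms are spanned by those of $N$ and the $dw_j+a_j$.
\end{cor}

\begin{cor}\label{cAK}
An almost K\"ahler manifold has parallel torsion if and only if it is locally a product with factors
\begin{itemize}
\item[(a)] K\"ahler manifolds;
\item[(b)] spaces $G/K$ of Type I, with $G$ non-compact, whose K\"ahler form is the Kirillov--Kostant--Souriau form of an adjoint orbit;
\item[(c)] spaces of Type III for which the non-compact part of $\fl$ acts on $V$ by symmetric endomorphisms;
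\item[(d)] twistor spaces of quaternion-K\"ahler manifolds of negative scalar curvature, with the unique fibre radius which makes the K\"ahler form closed.
\end{itemize}
The product is global if the manifold is complete and simply connected.
\end{cor}

The examples in (c) and (d) are known, see \cite{MN} and \cite{AGI}; the point is that the list is complete. This answers the question in \cite{Na2}. By Theorem 1.2 of that preprint, which we do not otherwise use, an almost K\"ahler manifold satisfying Gray's second curvature condition has parallel torsion. Combined with that result, Corollary \ref{cAK} classifies the class $\mathcal{AK}_2$ in all dimensions.

\subsection{Moduli of spaces of Type III and IV}
Our last result determines the parameters in the non-semisimple factors (i). It includes the representations of quaternionic type, which were left open in \cite{MN}.

\begin{thm}\label{t2}
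Consider a space of Type III or IV with transvection algebra $V\rtimes\fl$, and let $d_j$ be the multiplicities of the irreducible real summands of $V$. Let $\Gamma$ be the product of the groups $\mathrm{O}(d_j)$, $\Un(d_j)$ or $\Sp(d_j)$, according as the summand has real, complex or quaternionic type. Up to scaling and isomorphism, the $3$-symmetric metrics are parametrised by the quotient of
$$\{A\in\operatorname{Lie}\Gamma:\ \|A\|_{\mathrm{op}}<1\}/\Ad\Gamma$$
by a finite group. They thus depend on exactly $\operatorname{rank}\Gamma$ parameters.
\end{thm}

\subsection{Organization of the paper}
Section \ref{models} constructs the factors and shows that they have parallel torsion. Section \ref{curv} decomposes the curvature, and Section \ref{split} splits the manifold. The factors are identified in Section \ref{ident}, which completes the proof of Theorem \ref{t1}. The remaining results are proved in Section \ref{last}.

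\subsection{Notations and conventions}\label{conv}
For a real vector space $\bV$ with Hermitian structure $(g,J)$ we write $\bV_\bC=E\oplus\bar E$, where $J=i$ on $E$. Tensors are extended complex multilinearly, and $X,Y,Z,U$ denote vectors in $E$. Thus
$$\Theta(E,\bar E)=0,\qquad S(E,E)\subseteq E,\qquad\tau(E,E)\subseteq\bar E.$$
We put $T(X,Y,Z)=g(\tau(X,Y),Z)$. Cyclic sums are denoted by $\cyc$ and Killing forms by $\kappa$. For a Lie algebra valued $1$-form, $\frac12[\varpi,\varpi](x,y)=[\varpi(x),\varpi(y)]$.

With $R(x,y)=[D_x,D_y]-D_{[x,y]}$ and $D\Theta=0$, the Bianchi identities are
\begin{equation}\label{bianchi}
\cyc R(x,y)z=\cyc\,\Theta(\Theta(x,y),z),\qquad \cyc\{(D_xR)(y,z)+R(\Theta(x,y),z)\}=0.
\end{equation}
We use two classical facts \cite[Chapters VI and X]{KN}. First, let $\fh\subseteq\fu(\bV)$ be a subalgebra and let $\Theta_1:\Lambda^2\bV\to\bV$ and $R_1:\Lambda^2\bV\to\fh$ be $\fh$-invariant tensors satisfying \eqref{bianchi} without the derivative term. Then the values of $R_1$ span an ideal $\fk$ of $\fh$, and $\fk\oplus\bV$ is a Lie algebra under Nomizu's bracket
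\begin{equation}\label{nomizu}
[A,x]=Ax,\qquad[x,y]=-\Theta_1(x,y)-R_1(x,y).
\end{equation}
Secondly, if $D\Theta=DR=0$, then the values of $g,J,\Theta,R$ at one point determine $M$ up to local isomorphism. They determine it globally if it is complete and simply connected.

\section{The model spaces}\label{models}

\subsection{Homogeneous models}
A \emph{Chern algebra} is a Lie algebra $\fg=\fk\oplus\bV$, where $\bV$ is a Hermitian vector space, $\fk$ is a subalgebra of $\fu(\bV)$ with $[A,x]=Ax$, and $[E,\bar E]\subseteq\fk_\bC$. On a corresponding homogeneous space $G/K$ the canonical connection is Hermitian, with parallel torsion $-[\cdot,\cdot]_\bV$. This has no $(1,1)$ part, so the canonical connection is the Chern connection.

We call $\fg$ \emph{$3$-symmetric} if also $[E,E]\subseteq\bar E$, that is if $\fk_\bC\oplus E\oplus\bar E$ is a $\mathbb Z_3$-grading. The spaces in Theorem \ref{t1}(i) are the simply connected homogeneous spaces of $3$-symmetric algebras which are semisimple or of the form $V\rtimes\fl$; see Proposition \ref{alg}.

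For $t\in\bC$ consider the commutative algebra
$$\bC[e]/(e^3-te^2+\bar te-1).$$
The element $e$ is invertible and the relation reads $e^2=te+e^{-1}-\bar t$. The antilinear substitution $e\mapsto e^{-1}$ multiplies the defining polynomial by $-e^{-3}$. It is therefore the conjugation with respect to a three-dimensional real algebra $A_t$. If $\fs$ is a compact simple Lie algebra, then $\fs\otimes A_t$ is a Chern algebra with $\fk=\fs\otimes1$ and $E=\fs_\bC\otimes e$, the metric being any negative multiple of the Killing form. Its torsion is
\begin{equation}\label{torV}
S(xe,ye)=-t[x,y]e,\qquad\tau(xe,ye)=-[x,y]\bar e\qquad(x,y\in\fs_\bC).
\end{equation}
The subgroup $K$ is compact, hence closed.

\begin{defn}
The simply connected homogeneous spaces of the algebras $\fs\otimes A_t$ with $t\neq0$ are the spaces of \emph{Type V}.
\end{defn}

The value $t=0$ gives the $3$-symmetric space $K^3/\Delta K$. When the cubic has distinct roots, $A_t$ is $\bR^3$ or $\bR\times\bC$, and the manifold is $K\times K$ or the complexification of $K$.

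\subsection{Twistor spaces}\label{tw}
Let $Q=\Sp(m)\Sp(1)$, with Lie algebra $\fq$. Up to scale there is a unique $Q$-invariant, $\fq$-valued algebraic curvature tensor on $\bH^m$, the curvature $R_\bH$ of $\bH P^m$. A quaternion-K\"ahler manifold is a torsion-free $Q$-structure $P\to N$ with curvature $\nu R_\bH+W$, where $\nu$ is constant and $W$ takes values in $\fsp(m)$. The condition on the curvature is automatic for $m\geq2$. For $m=1$ it means that $N$ is Einstein and half conformally flat. The scalar curvature has the sign of $\nu$; see \cite[Chapters 13 and 14]{Be}.

Let $\nu\neq0$. The bracket $[x,y]=-\nu R_\bH(x,y)$ turns $\fg=\fq\oplus\bH^m$ into $\fsp(m+1)$ or $\fsp(m,1)$. With $I_1,I_2,I_3$ the standard basis of $\fsp(1)$, put
$$\fk=\fsp(m)\oplus\bR I_1,\qquad\bV=\bH^m\oplus\langle I_2,I_3\rangle.$$
Let $J=I_1$ on $\bH^m$. On $\langle I_2,I_3\rangle$ let $Ju=u\circ I_1$, and take any positive multiple of the standard metric. Then $\fg$ is $3$-symmetric, graded by $\Ad\exp(\frac{2\pi}3I_1)$.

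The sum $\varpi$ of the Levi-Civita form and the tautological form of $P$ is $\fg$-valued, and
\begin{equation}\label{strtw}
d\varpi+\tfrac12[\varpi,\varpi]=W.
\end{equation}
Its component $\varpi_\bV$ defines the almost Hermitian structure of Theorem \ref{t1}(iii) on the twistor space $P/\Sp(m)\Un(1)$. Since $W$ takes values in $\fk$, the Hermitian connection $\varpi_\fk$ has torsion $-[\cdot,\cdot]_\bV$. So it is the Chern connection, and its torsion is parallel.

\subsection{Substitution}\label{subst}
We now replace a flat part of a homogeneous model by a curved K\"ahler manifold. For complex Lie algebras the resulting metrics are those of \cite{Ni}.

Let $\fg=\fk\oplus\bV$ be a Chern algebra, $\bV=\bV_0\oplus\bB$ an orthogonal complex splitting, and $\fc=\fk\oplus\bV_0$. Let $B\subseteq\Un(\bB)$ be a connected subgroup which acts on $\fg$ by automorphisms when extended trivially to $\fc$. Assume that
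\begin{equation}\label{sub}
[\fc,\fc]\subseteq\fc,\qquad[\fc,\bB]\subseteq\bB,\qquad\fz:=[\bB,\bB]\subseteq\fc,\qquad[\fz,\bB]=0.
\end{equation}
Then $\fz$ is an abelian ideal. Let $C$ be the simply connected group with Lie algebra $\fc$. Its adjoint action on $\fg$ commutes with $B$.

Let $N$ be a manifold with a torsion-free $B$-structure. An adapted local coframe $\theta_N$ is $\bB$-valued and satisfies $d\theta_N=-\beta\wedge\theta_N$, with $\beta$ valued in $\fb=\operatorname{Lie}B$. The $\fz$-valued form $[\theta_N,\theta_N]$ is parallel, so locally there is a $\fz$-valued $1$-form $a$ with $da=-\frac12[\theta_N,\theta_N]$. On $N\times C$ set
\begin{equation}\label{varpi}
\varpi=c^{-1}dc+\Ad(c^{-1})(a+\theta_N).
\end{equation}
The form $\varpi_\bV$ is pointwise surjective and $K$-equivariant, and its kernel is tangent to the cosets of $K$. It therefore defines an almost Hermitian structure on $N\times C/K$, the quotient being taken locally if $K$ is not closed. We say that this structure is obtained by \emph{substituting $N$ for $\bB$}.

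By \eqref{sub} and the choice of $a$,
\begin{equation}\label{str}
d\varpi+\tfrac12[\varpi,\varpi]=\Ad(c^{-1})\big(da+d\theta_N+\tfrac12[\theta_N,\theta_N]\big)=-\beta\wedge\varpi.
\end{equation}
The $\bV$-component says that the Hermitian connection $\varpi_\fk+\beta$ has torsion $-[\cdot,\cdot]_\bV$. This tensor is invariant under $\fk+\fb$ and has no $(1,1)$ part. Hence substitution always yields parallel Chern torsion.

\begin{defn}\label{dIV}
Let $M'=(V'\rtimes\Sp(1))/\Un(1)$ be a space of Type IV with $\fl=\fsp(1)$, or a round sphere if $V'=0$, and let $p:M'\to\Sp(1)/\Un(1)$ be the projection. Let $N^{4m}$ be hyperk\"ahler. The result of substituting $N$ for $\bH^m$ in $(V'\oplus\bH^m)\rtimes\fsp(1)$, with $B=\Sp(m)$, is a space of \emph{Type IV$^*$}. Explicitly, it is the Riemannian product $N\times M'$ with
$$J_{(n,y)}=I_{p(y)}\oplus J_{M'},\qquad I_{q\Un(1)}=qI_1q^{-1}.$$
\end{defn}

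\begin{defn}\label{dII}
A manifold is of \emph{Type II$^*$} if it is locally obtained by substitution from data with the following properties:
\begin{itemize}
\item[(a)] $\fk$ is abelian and $[E,\bar E]=0$;
\item[(b)] $\bB=\bigoplus\bB_i$ and $B=\prod B_i$, where $B_i$ is $\Un(\bB_i)$ or $\Sp(\bB_i)$;
\item[(c)] $C$ acts on $\bB_i$ through a character $\chi_i:C\to\bC^*$.
\end{itemize}
Thus $N$ is a product of K\"ahler and hyperk\"ahler manifolds $N_i$, and
\begin{equation}\label{metII}
g=\sum_i|\chi_i(c)|^{-2}g_{N_i}+\big|\big(c^{-1}dc+\Ad(c^{-1})a\big)_{\bV_0}\big|^2.
\end{equation}
\end{defn}

This class contains the K\"ahler manifolds, the complex Lie groups with left-invariant Hermitian metrics, and the $3$-symmetric spaces of Type II. The two parts of the torsion can also interact, as in the next example.

\begin{exo}
Let $N$ be K\"ahler and put $\psi=dw+z_1dz_2-\bar z_1d\bar z_2$ on $\bC^3$. Declare $dz_1,dz_2,\psi$ to be of type $(1,0)$ and give $\bC^3\times N$ the metric
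$$|dz_1|^2+|dz_2|^2+|\psi|^2+e^{2\operatorname{Re}w}g_N.$$
The Chern connection makes these three forms parallel and has connection form $\beta+\frac12(\psi-\bar\psi)$ on $T^{1,0}N$. Its torsion is parallel, and its curvature has a non-zero $(2,0)$ part. By \eqref{b1} below, this cannot happen if $S=0$ or $\tau=0$.
\end{exo}

\section{Structure of the curvature}\label{curv}

From now on $D\Theta=0$ and $M$ is simply connected. Fix $o\in M$ and let $\bV=T_oM$. Let $H$ be the identity component of the stabiliser of $\Theta_o$ in $\Un(\bV)$, with Lie algebra $\fh$. The compact group $H$ contains the holonomy group, so $M$ has a parallel $H$-structure. We express all tensors in its frames, and identify $H$-invariant tensors and subspaces with parallel ones. Restriction to $E$ embeds $\fh_\bC$ in $\mathfrak{gl}(E)$. Since $\fh$ is compact, an ideal of an ideal of $\fh$ is an ideal of $\fh$.

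\subsection{The Bianchi identities}
Write $R=R'+R^{1,1}$, where $R'$ has type $(2,0)+(0,2)$. Let $\cN\subseteq E$ be the span of $\tau(\bar E,\bar E)$.

\begin{lemma}\label{lB}
We have
\begin{align}
R(\bar X,\bar Y)Z&=S(\tau(\bar X,\bar Y),Z),\label{b1}\\
R(Y,\bar Z)X-R(X,\bar Z)Y&=\tau(\tau(X,Y),\bar Z),\label{b2}\\
\cyc\,\tau(S(X,Y),Z)&=0,\label{b3}\\
\cyc R(S(X,Y),Z)=\cyc R(\tau(X,Y),Z)&=0.\label{b4}
\end{align}
In particular $R'$ is $H$-invariant and parallel, and $\phi_U=S(U,\cdot)|_E$ defines an $H$-equivariant linear map $\phi:\cN\to\fh_\bC$.
\end{lemma}

\begin{proof}
The first Bianchi identity for $X,Y,\bar Z$ is
$$R(X,Y)\bar Z+R(Y,\bar Z)X-R(X,\bar Z)Y=\Theta(\tau(X,Y),\bar Z).$$
Its components in $\bar E$ and $E$ are the conjugate of \eqref{b1} and \eqref{b2}. Equation \eqref{b1} implies the last sentence of the lemma. The $\bar E$-component of the identity for $X,Y,Z$ is \eqref{b3}. By \eqref{b1} and \eqref{b3}, $\cyc R(S(X,Y),Z)$ acts trivially on $\bar E$, so it vanishes. As $DR'=0$, the second Bianchi identity for $X,Y,Z$ gives the rest of \eqref{b4}.
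\end{proof}

\subsection{The associated $3$-symmetric algebra}
Let $\cK$ be the space of maps $W:\Lambda^2\bV\to\fh$ with $\cyc W(x,y)z=0$. Using normalised Haar measure, put
$$R^0=\int_Hh\cdot R^{1,1}_o\,dh.$$

\begin{propn}\label{assoc}
The pair $(\tau,R^0)$ defines through \eqref{nomizu} a $3$-symmetric algebra $\fg=\fk\oplus\bV$, with $\fk_\bC=[E,\bar E]$, on which $H$ acts by automorphisms. At every point of $M$,
\begin{equation}\label{dec}
R=R'+R^0+W\qquad\text{with }W\in\cK.
\end{equation}
\end{propn}

\begin{proof}
Equation \eqref{b2} and the identity $\cyc R(\tau(X,Y),Z)=0$ involve only $R^{1,1}$. They are affine in $R^{1,1}$ and $H$-invariant, so $R^0$ satisfies them. With their conjugates they are all the Bianchi identities for $(\tau,R^0)$, since the other components vanish by type. The difference $R^{1,1}-R^0$ has type $(1,1)$ and satisfies \eqref{b2} with right-hand side zero, so it lies in $\cK$.
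\end{proof}

\subsection{Blocks}
The values of all elements of $\cK$ span an ideal $\fb$ of $\fh$, the Berger algebra. Let $B$ be the corresponding connected group. The following is standard, see \cite[Section 4]{CS}.

\begin{lemma}\label{blocks}
There is an orthogonal splitting $\bV=\bV_0\oplus\bB_1\oplus\dots\oplus\bB_r$ into $H$-invariant complex subspaces with $B=\prod B_i$, where $B_i$ is irreducible on $\bB_i$ and trivial on the other summands. Each $B_i$ contains the unit scalars of $\bB_i$, or is $\SU(n)$ with $n\geq3$, or is $\Sp(m)$ with $m\geq1$, the last two in their standard representations.
\end{lemma}

\begin{proof}
Split $\bV$ orthogonally into the fixed space $\bV_0$ of $\fb$ and irreducible modules $\bB_i$, and let $W\in\cK$. Pair symmetry gives $W(x,y)=0$ for $x,y$ in different summands. The Bianchi identity then shows that, for $x,y$ in one summand, $W(x,y)$ vanishes on the others. So $\fb=\bigoplus\fb_i$. Each $\fb_i$ is an ideal of $\fh$, hence $\bB_i=\fb_i\bV$ is complex and $H$-invariant. By the theorem of Berger and Simons \cite{Si}, an irreducible orthogonal Lie algebra spanned by the values of its algebraic curvature tensors is an irreducible Riemannian holonomy algebra. Those inside $\fu(n)$ are $\fu(n)$, $\mathfrak{su}(n)$, $\fsp(n/2)$ and the isotropy algebras of Hermitian symmetric spaces, which contain $J$.
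\end{proof}

We call the $\bB_i$ \emph{blocks}, and write $F_i=E\cap(\bB_i)_\bC$ and $\bB=\bigoplus\bB_i$. A block has multiplicity one as a $B$-module, so it lies in a single summand of any $H$-invariant splitting of $\bV$. If there are no blocks then $\cK=0$, and $DR=0$ by \eqref{dec}.

\section{The splitting theorem}\label{split}

\subsection{Splitting the algebra}
The next result is essentially the algebraic theorem of Murphy and Nagy \cite[Sections 7 and 8]{MN}, and the trace argument in it is Satake's. We give a short proof, including the additional properties we need. We write $E_a,E_V,E_\cH$ for the $(1,0)$ parts of $\bV_a,V,\cH$.

\begin{propn}\label{alg}
The algebra $\fg$ of Proposition \ref{assoc} is a direct sum of graded ideals $\fg_*=\fk_*\oplus\bV_*$ and $\fg_a=\fk_a\oplus\bV_a$, $1\leq a\leq q$, with the following properties. The spaces $\bV_*,\bV_a$ are mutually orthogonal and $H$-invariant, $\tau(\tau(\cdot,\cdot),\cdot)=0$ on $\bV_*$, and $\fk_a$ fixes no non-zero vector of $\bV_a$. Each $\fg_a$ is of one of two kinds.
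\begin{itemize}
\item[(A)] It is semisimple without proper graded ideals, and $E_a\subseteq\cN$.
\item[(B)] It is $V\rtimes\fl$, where $\fl=\fk_a\oplus\cH$ is a simple Hermitian symmetric algebra, $V\neq0$ is abelian, $[\fl,V]=V$ and $\bV_a=\cH\oplus V$. There is an element $z\in\fk_a$, central in $\fh$, such that $-iz$ is the identity on $E_\cH$ and has eigenvalues in $(-1,0)$ on $E_V$.
\end{itemize}
In both cases $\tau(X,\cdot)\neq0$ for every non-zero $X\in E_a$.
\end{propn}

The homogeneous spaces of kind (A) are non-K\"ahler spaces of Type I. Those of kind (B) are the spaces of Type III and IV.

\begin{proof}
\emph{Step 1: the radical.} The Killing form is negative definite on $\fk$, and $\fk\subseteq[\fg,\fg]$. The radical $\fr$ is graded and orthogonal to $[\fg,\fg]$, so $\fr\subseteq\bV$. Write $\fr_\bC=\fr_1\oplus\bar\fr_1$ with $\fr_1\subseteq E$. The grading gives
\begin{equation}\label{rad}
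[E,\fr_1]\subseteq\bar\fr_1,\qquad[E,\bar\fr_1]=0.
\end{equation}
Hence $\ad_X\ad_Y$ vanishes on $\fr$, and $[E,E]+[\bar E,\bar E]$ centralises $\fr$. In particular $[\bV,\fr]$ is central in $\fr$.

Choose a Levi factor invariant under the grading automorphism \cite{Mo}, and split it into minimal graded ideals $\fl_a=\fk_a\oplus\cH_a$. Then $\fk=\bigoplus\fk_a$. Since $\fk_\bC=[E,\bar E]$, \eqref{rad} shows that $\cH_a$ generates $\fl_a$. So $V_a=[\fl_a,\fr]=[\cH_a,\fr]$ is central in $\fr$.

Let $X$ and $Y$ belong to different $(\fl_a)_\bC$. The operator $\ad_X\ad_{\bar Y}=\ad_{\bar Y}\ad_X$ kills both $\fr_1$ and $\bar\fr_1$, and so does $\ad_X\ad_Y$. Thus $[\fl_a,V_b]=0$ for $a\neq b$. By complete reducibility, $\fg$ is the direct sum of the graded ideals $\fg_a=V_a\rtimes\fl_a$ and of the centraliser $\fn$ of the Levi factor in $\fr$. We have $[[\fn,\fn],\fn]=0$.

\emph{Step 2: $V_a\neq0$.} Drop the index $a$. The algebra $\fl$ acts faithfully on $V$, so $[E_\cH,E_\cH]=0$ by Step 1. The map equal to $0$ on $\fk_a$ and to $J$ on $\cH$ is then a derivation of $\fl$. It is $\ad_z$ for an element $z$ in the centre of $\fk_a$, and $z$ is central in $\fh$ because $\fk_a$ is an ideal of $\fh$. The grading of $\fl$ is therefore inner, and $\fl$ is simple.

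Let $\Pi$ be the projection of $V_\bC$ onto $\bar E_V$. By \eqref{rad}, the operator $-iz-\Pi$ commutes with $\fl$. Consider its eigenspace for an eigenvalue $\mu$, and let $n_1,n_2$ be the dimensions of its intersections with $E_V,\bar E_V$. Both are positive since $\fl$ has no fixed vectors. As $z$ is trace-free on the eigenspace, $\mu=-n_2/(n_1+n_2)\in(-1,0)$. This proves (B).

If $X\in E_a$ commutes with $E$, its component in $E_\cH$ acts trivially on $V$ and so vanishes. Then $X\in E_V$ is fixed by $\fl$, so $X=0$.

\emph{Step 3: orthogonality.} Suppose $[\fk,X]=0$. Invariance of $\kappa$ gives $\kappa([X,\bar E],\fk)=0$, so $[X,\bar E]=0$. Then $\ad_X$ has square zero and commutes with $\ad\bar E$, whence $\kappa(X,\bar E)=0$. By the grading $X$ lies in the kernel of $\kappa$, hence in $\fr_\bC$, and by Step 2 in $\fn_\bC$. So $\fk_a$ has no fixed vectors in $\bV_a=\cH_a\oplus V_a$, and $\bV_a=\fk_a\bV$. As $\fk_a$ is an ideal of $\fh$ acting trivially on the other summands, the summands are orthogonal and $H$-invariant.

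\emph{Step 4: $V_a=0$.} Let $F=\{X\in E_a:[X,E]=0\}$. By the Jacobi identity an element $A\in[F,\bar E]$ maps $E$ into $F$. It preserves the orthogonal complement of $F$ in $E$, so it vanishes there. Being skew, it maps $\bar E$ into $\bar F$. Hence
$$F+\bar F+[F,\bar E]+[\bar F,E]$$
is the complexification of a graded ideal of $\fl_a$, and $F$ is $0$ or $E_a$. Now $F$ is the $\kappa$-annihilator of $[E_a,E_a]$ in $E_a$. If $F=0$, then $[E_a,E_a]=\bar E_a$ and (A) holds. If $F=E_a$, then $\tau$ vanishes on $\bV_a$. We let $\fg_*$ be the sum of $\fn$ and the ideals of this last sort.
\end{proof}

\begin{lemma}\label{gen}
Suppose that $\fg$ itself is of kind {\rm(A)}. Then $\fh=\fk$. If $\fs$ is a simple ideal of $\fk$ and $F=\fs E$, then $[\fs,\fg]$ generates $\fg$ and $E=F+[\bar F,\bar F]$.
\end{lemma}

\begin{proof}
The algebra $\fh$ acts by derivations of degree zero, and these come from $\fk$ because $\fg$ is semisimple. Write $\fg=\fc\oplus\fp$, with $\fc$ the centraliser of $\fs$ and $\fp=[\fs,\fg]$. Since $[\fc,\fp]\subseteq\fp$, the space $\fp+[\fp,\fp]$ is a non-zero graded ideal, so it equals $\fg$. Now take the part in $E$, using $\fp_\bC=\fs_\bC\oplus F\oplus\bar F$.
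\end{proof}

\subsection{Splitting the manifold}
The tensor $S$ does not enter the bracket of $\fg$. It nevertheless respects the splitting.

\begin{thm}\label{spl}
We have $S(E_*,E_*)\subseteq E_*$ and $S(E_a,E_a)\subseteq E_a$, and $S$ vanishes on pairs of vectors from different summands. It vanishes identically on summands of kind {\rm(B)}. Consequently $M$ is locally a product $M_*\times M_1\times\dots\times M_q$, where the algebra associated with $M_a$ is $\fg_a$. The product is global if $M$ is complete.
\end{thm}

\begin{proof}
Fix $a$ and let $E'$ be the orthogonal complement of $E_a$ in $E$. It is the fixed space of $\fk_a$, so $S(E',E')\subseteq E'$ and $S(E',E_a)\subseteq E_a$.

In case (A), every $U\in E_a$ lies in $\cN$. Then $\phi_U\in\fh_\bC$ preserves $E_a$ and $E'$. Hence $S(E_a,E_a)\subseteq E_a$ and $S(E_a,E')\subseteq E_a\cap E'=0$.

In case (B) we have $E_V\subseteq\cN$. For $U\in E_V$, equivariance gives $\phi_{zU}=[z,\phi_U]=0$. As $z$ is invertible on $E_V$, it follows that $S(E_V,\cdot)=0$. Next, $S(E_\cH,E_\cH)=0$ because $2$ is not an eigenvalue of $-iz$ on $E$. Finally let $X\in E_\cH$ and $Y\in E'$. The vector $S(X,Y)$ has eigenvalue $1$, so it lies in $E_\cH$. For $U\in E_V$, equation \eqref{b3} reduces to $\tau(S(X,Y),U)=0$. Thus $S(X,Y)$ acts trivially on $V$, and so it vanishes.

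Therefore $\Theta$ is the direct sum of its restrictions to the summands. The same holds for $\eta=D-\nabla^g$, since
$$2g(\eta_xy,z)=g(\Theta(x,y),z)-g(\Theta(y,z),x)+g(\Theta(z,x),y).$$
The summands are $D$-parallel, hence $\nabla^g$-parallel, and de Rham's theorem applies. The formula $\nabla^g_xJ=-[\eta_x,J]$ shows that $J$ is a product as well. Then $H$ and $R$ are the products of the corresponding objects of the factors, and so is $R^0$.
\end{proof}

\section{The factors and the proof of Theorem \ref{t1}}\label{ident}

\subsection{Recognising a substitution}
We need two local statements.

\begin{lemma}\label{desc}
Let $L\subseteq\mathrm{SO}(\bB)$ be a connected Lie subgroup. Let $\psi$ be a pointwise surjective $\bB$-valued $1$-form on $M$ with $d\psi=-\alpha\wedge\psi$, where $\alpha$ takes values in $\operatorname{Lie}L$. Locally there are a submersion $\pi:M\to N$, a torsion-free $L$-structure on $N$ with coframe $\theta_N$ and connection form $\alpha_N$, and a map $f:M\to L$, such that
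$$\psi=f^{-1}\pi^*\theta_N,\qquad\alpha=f^{-1}df+\Ad(f^{-1})\pi^*\alpha_N.$$
\end{lemma}

\begin{proof}
The kernel of $\psi$ is integrable. Let $\pi$ be the projection along the leaves onto a local transversal $N$, and let $\theta_N,\alpha_N$ be the restrictions of $\psi,\alpha$ to $N$. Then $\psi=f^{-1}\pi^*\theta_N$ for a map $f$ into $\mathrm{GL}(\bB)$ with $f=1$ on $N$. Along the leaves $f^{-1}df=\alpha$, so $f$ takes values in $L$. The two sides of the last formula differ by a skew matrix $\delta$ of $1$-forms with $\delta\wedge\psi=0$. Such a matrix vanishes by Cartan's lemma.
\end{proof}

\begin{propn}\label{recog}
Suppose that $R=R_1+W$, where $W$ takes values in $\cK$ and $R_1$ is a fixed $H$-invariant tensor whose values span a central subalgebra $\fk$ of $\fh$. Suppose that $(\Theta,R_1)$ defines a Lie algebra $\fk\oplus\bV$ satisfying \eqref{sub}, with $\bB$ the sum of the blocks. Then $M$ is locally obtained from this algebra by substitution, with $B$ as in Lemma \ref{blocks}.
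\end{propn}

\begin{proof}
As $\fk$ is central, $R_1$ is an ordinary $\fk$-valued $2$-form on $M$. It is parallel, so $dR_1(x,y,z)=\cyc R_1(\Theta(x,y),z)=0$. Locally write $R_1=d\gamma$. The $H$-connection $D-\gamma$ has curvature $W$, so its holonomy lies in $B$. Hence there is a local $H$-coframe $\theta$ in which $D$ has connection form $\gamma+\beta$, with $\beta$ valued in $\fb$. For $\varpi=\gamma+\theta$, the equation $d\gamma=R_1$ and the first structure equation say
$$d\varpi+\tfrac12[\varpi,\varpi]=-\beta\wedge\varpi.$$

Modulo the ideal $\fz\oplus\bB$ this is the Maurer--Cartan equation of $\fc/\fz$. Integrate it and lift the solution to a local map $c:M\to C$. Then
$$\varpi=c^{-1}dc+\Ad(c^{-1})(a'+\psi),$$
with $a'$ valued in $\fz$ and $\psi$ valued in $\bB$. The computation in \eqref{str} gives $d\psi=-\beta\wedge\psi$ and $da'=-\frac12[\psi,\psi]$.

Apply Lemma \ref{desc} with $L=B$. After changing the coframe by $f$ we have $\psi=\pi^*\theta_N$. With $a$ as in Section \ref{subst}, the form $a'-\pi^*a$ is closed, so it equals $d\xi$ for a $\fz$-valued function $\xi$. Replace $c$ by $\exp(\xi)c$. Since $\fz$ commutes with $\fz\oplus\bB$, this replaces $a'$ by $\pi^*a$ and leaves $\psi$ unchanged. Now $(\pi,c)$ pulls the form \eqref{varpi} back to $\varpi$, so it induces a local isomorphism $M\to N\times C/K$.
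\end{proof}

\subsection{The factor of Type II$^*$}

\begin{propn}\label{pII}
If $\tau(\tau(\cdot,\cdot),\cdot)=0$, then $M$ is of Type II$^*$.
\end{propn}

\begin{proof}
We apply Proposition \ref{recog} with $R_1=R'$. By \eqref{b2}, the remainder $R^{1,1}$ lies in $\cK$.

\emph{Step 1: the values of $R'$ are central.} Let $U\in\cN$. Since $\tau(U,\cdot)=0$, equation \eqref{b3} gives $\tau(\phi_UX,Y)+\tau(X,\phi_UY)=0$. The element $\phi_U\in\fh_\bC$ preserves $\tau$, so it kills $\bar\cN$. It also kills $\cN$, which is the dual module. Hence $[\phi_U,\phi_{U'}]=\phi_{\phi_UU'}=0$ for $U'\in\cN$. Thus $\phi(\cN)$ is an abelian ideal of the reductive algebra $\fh_\bC$, and it is central. By \eqref{b1} the values of $R'$ are central.

\emph{Step 2: the Lie algebra.} The pair $(\Theta,R')$ satisfies the first Bianchi identity because $R^{1,1}\in\cK$. The second holds on $X,Y,Z$ by \eqref{b4}. On $X,Y,\bar Z$ it reads $R'(\tau(X,Y),\bar Z)=0$, which follows from \eqref{b1} and the hypothesis. We obtain a Chern algebra with $[E,\bar E]=0$, denoted $\fk\oplus\bV$ for the rest of this proof. The group $B$ acts on it by automorphisms, with fixed space $\fc=\fk\oplus\bV_0$.

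\emph{Step 3: the conditions \eqref{sub}.} Equivariance under the groups $B_i$ gives
$$[\fc,\fc]\subseteq\fc,\qquad[\fc,\bB_i]\subseteq\bB_i,\qquad[\bB_i,\bB_i]\subseteq\fc\oplus\bB_i,$$
and $[\bB_i,\bB_j]\subseteq\bB_i\cap\bB_j=0$ for $i\neq j$.

We claim that $\tau$ takes values in $\bV_0$. Otherwise the $B$-invariant space $\cN$ contains some $F_i$, and then $\tau(\bB_i,\cdot)=0$. All values of $\tau$ are then fixed by $B_i$, a contradiction. It follows that $\fc$ acts complex linearly on each block, hence by complex scalars by Schur's lemma.

Each $B_i$ contains a scalar different from $1$, so $S(F_i,F_i)$ has no component in $F_i$. Together with the claim this gives $[\bB_i,\bB_i]\subseteq\fc$. Let $u=[X,Y]$ with $X,Y\in F_i$. By the Jacobi identity $u$ commutes with $\bar E$, and with $F_j$ for $j\neq i$. It acts on $F_i$ by a scalar $\chi$, and $0=[u,[X,Y]]=2\chi u$. So $u$ acts trivially on $F_i$ too, and \eqref{sub} holds.

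Finally, if $[F_i,F_i]=0$, then $\Un(\bB_i)$ preserves $\Theta$, and so $B_i=\Un(\bB_i)$. Otherwise $B_i$ preserves a non-zero $2$-form on $F_i$, and $B_i=\Sp(m)$ by Lemma \ref{blocks}.
\end{proof}

\subsection{The factors of Type V}

\begin{propn}\label{pV}
If $\fg$ is of kind {\rm(A)} and $S\neq0$, then $M$ is locally isomorphic to a space of Type V, and globally so if it is complete.
\end{propn}

\begin{proof}
Here $\cN=E$ and $\fh=\fk$. The image of $\phi$ is a non-zero ideal of $\fk_\bC$. It has no centre since $E$ has no fixed vectors, so it contains $\fs_\bC$ for some simple ideal $\fs$ of $\fk$. The identity $\phi_XY=-\phi_YX$ shows that $\fs$ kills $\ker\phi$. As $E\cong\ker\phi\oplus\operatorname{im}\phi$, the module $F=\fs E$ is a single copy of $\fs_\bC$. There are no invariants in $\Lambda^2\fs$, so $[\bar F,\bar F]\subseteq F$. Lemma \ref{gen} now gives $E=F$.

By Schur's lemma $\fh\subseteq\fs\oplus\bR J$. Since $J$ does not preserve $\tau$, we have $\fh=\fs$. Choose an equivariant isomorphism $\fs_\bC\to E$, written $x\mapsto xe$. By Schur's lemma again, $\phi_{xe}$ is a fixed multiple of $x$, so $S$ is a multiple of the bracket of $\fs$. The invariant $3$-form $\kappa([X,Y],Z)$ on $E$ is a multiple of the Cartan form of $\fs$, and $\kappa$ pairs $E$ with $\bar E$ by a non-zero multiple of the Killing form of $\fs$. Hence $\tau(xe,ye)=-\lambda[x,y]\bar e$ with $\lambda\neq0$. Replacing $e$ by $\mu e$ multiplies $\lambda$ by $\mu^2/\bar\mu$, so we may take $\lambda=1$. Then $\Theta$ is given by \eqref{torV} for some $t\neq0$.

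As a real module $\bV\cong\fs\oplus\fs$, so there are no blocks and $\cK=0$. Thus $DR=0$, and $R$ is the only $\fh$-valued solution of the first Bianchi identity. It therefore agrees with the curvature of the model, and the second fact in Section \ref{conv} concludes the proof.
\end{proof}

\subsection{The quasi-K\"ahler factors}

\begin{propn}\label{pQK}
Suppose that $S=0$ and that $\fg$ is of kind {\rm(A)} or {\rm(B)}. Then $M$ is locally isomorphic to one of the spaces {\rm(i)--(iv)} of Theorem \ref{t1}, and globally so if it is complete.
\end{propn}

\begin{proof}
By \eqref{b1} we have $R'=0$, so $R=R^0+W$. If there are no blocks, then $R=R^0$ is parallel and we are in case (i). Assume that $\bB_1$ is a block.

Suppose $B_1$ contains a scalar of order $n$. A component of $T$ with $k$ arguments in $F_1$ and the others orthogonal to $F_1$ vanishes unless $n$ divides $k$. By Proposition \ref{alg}, some component with $1\leq k\leq3$ is non-zero. So Lemma \ref{blocks} leaves two possibilities: $B_1=\SU(3)$ with $k=3$, or $B_1=\Sp(m)$ with $k=2$. The same holds for every block.

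\emph{Case 1: kind {\rm(A)} and $B_1=\SU(3)$.} We have $[\bar F_1,\bar F_1]\subseteq F_1$, so $E=F_1$ by Lemma \ref{gen}. The invariant tensor $T$ is a non-zero multiple of the determinant. The torsion is therefore totally skew, and $M$ is a strict nearly K\"ahler $6$-manifold.

\emph{Case 2: kind {\rm(A)} and $B_1=\Sp(m)$.} The space $[\bar F_1,\bar F_1]$ is orthogonal to $F_1$, so it is a trivial $B_1$-module. The invariants of $\Lambda^2\bar F_1$ form a line. Lemma \ref{gen} and $\tau\neq0$ then show that $\bB_1^\perp$ has real dimension two. It is too small to be another block, so it is $\bV_0$.

Write $\fk=\fb_1\oplus\ft$ as a sum of ideals. The centraliser $\ft\oplus\bV_0$ of $\fb_1$ in $\fg$ acts on $\bB_1$ through $\End_{\fb_1}\bB_1\cong\bH$. The action is faithful, because $\fb_1\oplus\bB_1$ generates the semisimple algebra $\fg$. Elements of $\bV_0$ act antilinearly by the grading, and elements of $\ft$ act by skew, complex linear maps. With $I_1=J|_{\bB_1}$ we obtain $\bV_0=\langle I_2,I_3\rangle$ and $\ft=\bR I_1$. The identity $\tau(Ju,x)=\tau(u,Jx)$ gives $Ju=u\circ I_1$ on $\bV_0$.

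Invariance under $-1\in B_1$ gives $[\bB_1,\bB_1]\subseteq\fq=\fsp(m)\oplus\fsp(1)$. This bracket is an invariant algebraic curvature tensor, so it equals $-\nu R_\bH$, and $\nu\neq0$ since $\fg$ is semisimple. Thus $\fg$ is the algebra of Section \ref{tw}.

Let $\varpi$ be the sum of a local $H$-coframe and the connection form of $D$. It takes values in $\fg$ because $\fh=\fk$, and the structure equations of $D$ are exactly \eqref{strtw}. Write $\varpi=\alpha+\psi$ according to $\fg=\fq\oplus\bB_1$. Then
$$d\psi=-\alpha\wedge\psi,\qquad d\alpha+\tfrac12[\alpha,\alpha]=\nu R_\bH+W.$$
Lemma \ref{desc} with $L=Q$ gives a quaternion-K\"ahler manifold $N$ and a map $(\pi,f)$ into its frame bundle $P$. This map pulls the form $\varpi$ of Section \ref{tw} back to ours. So the induced map to the twistor space is a local isomorphism. It sends $y\in M$ to the image of $J_y|_{\bB_1}$ under $d\pi$.

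Suppose $M$ is complete. The leaves of $\bV_0$ are complete oriented surfaces of constant positive curvature, hence spheres. By Reeb stability they are the fibres of a bundle $\pi:M\to N$. The local quaternion-K\"ahler structures agree, since they are determined by the projections of $g$ and $J$. So the map to the twistor space is globally defined. It is a covering $S^2\to S^2$ on each fibre, hence an isomorphism.

\emph{Case 3: kind {\rm(B)}.} The spaces $\cH$ and $V$ are $H$-invariant because $z$ is central. Each non-zero component of $T$ has one argument in $E_\cH$ and two in $E_V$. So every block lies in $V$, and has $k=2$ and $B_i=\Sp(m_i)$.

It follows that $B$ fixes $\cH$, and so commutes with $\fl$. Thus $\fl$ preserves each block and the space $V'=V\cap\bV_0$. It acts on $\bB_i$ through a non-zero homomorphism into $\End_{\fb_i}\bB_i\cong\bH$. Hence $\fl\cong\fsp(1)$, acting on $\bB$ as the imaginary quaternions of a hyperk\"ahler structure. The algebra $\fk=\bR z$ is central in $\fh$, and $J=-2z$ on $\bB$. The conditions \eqref{sub} hold with $\fc=V'\rtimes\fl$ and $\fz=0$. Proposition \ref{recog}, with $R_1=R^0$, shows that $M$ is locally of Type IV$^*$.

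In particular $\bB$ is $\nabla^g$-parallel. If $M$ is complete, de Rham's theorem gives a Riemannian splitting $M=N\times M'$. By the local description, $J$ is parallel in the directions of $N$. The factor $M'$ is complete, simply connected and locally isomorphic to $(V'\rtimes\Sp(1))/\Un(1)$, so it is isomorphic to that space. The restriction of $J$ to $TN$ is a map from $M'$ to the finite-dimensional space of parallel endomorphisms of $TN$. Near each point it has the form in Definition \ref{dIV}. It is therefore real analytic, and has that form globally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Nearly K\"ahler manifolds have parallel Chern torsion by Kirichenko's theorem \cite{Ki}. The other factors were treated in Section \ref{models}, and the property passes to products.

Conversely, apply Theorem \ref{spl} on a simply connected neighbourhood of a point, or on $M$ itself if it is complete and simply connected. The factor $M_*$ is of Type II$^*$ by Proposition \ref{pII}. A factor $M_a$ with $S\neq0$ is of kind (A), hence of Type V by Proposition \ref{pV}. Proposition \ref{pQK} covers the remaining factors.
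\end{proof}

\section{Special classes and moduli}\label{last}

\subsection{Proof of Corollary \ref{cQK}}
Type V is excluded, so only $M_*$ needs attention. Since $S=0$, we have $R'=0$. The algebra in Proposition \ref{pII} is then $\bV$ with bracket $-\tau$. Its derived algebra is a complex subspace $\bC^k\subseteq\bV_0$, and $\tau(\bC^k,\cdot)=0$.

Take $\gamma=0$ in the proof of Proposition \ref{recog}, and split the coframe as $\theta=\psi+\psi'$, with $\psi'$ valued in $\bC^k$ and $\psi$ in its orthogonal complement. Then
$$d\psi=-\beta\wedge\psi,\qquad d\psi'=-\tfrac12[\psi,\psi].$$
Lemma \ref{desc} gives a local submersion onto a K\"ahler manifold $N$ with holonomy in $B$. The components of $d\psi'$ are pull-backs of parallel $(0,2)$-forms on $N$. Write these as $da_j$. Then $\psi'_j=dw_j+a_j$ for functions $w_j$ which are coordinates on the fibres.

Conversely, for a metric of this form, take the Levi-Civita connection of $N$ and declare the forms $dw_j+a_j$ parallel. This Hermitian connection has parallel torsion $(da_j)$, of type $(0,2)$. So it is the Chern connection, and $S=0$. \qed

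\subsection{Proof of Corollary \ref{cAK}}
The K\"ahler form satisfies $d\omega(x,y,z)=\cyc\,\omega(\Theta(x,y),z)$. It is closed if and only if $S=0$ and $\cyc T=0$. This excludes (ii) and (v). On $M_*$ we have $\cyc T(X,Y,U)=T(X,Y,U)$ for $U\in\cN$. So $d\omega=0$ forces $\tau=0$, and $M_*$ is K\"ahler.

For kind (B), the condition $\cyc T=0$ says that $\cH$ acts symmetrically on $V$. This is impossible for compact $\fl$, whose elements have imaginary eigenvalues. So Types IV and IV$^*$ are excluded, and we obtain (c).

For kind (A), write $g=\kappa(\Lambda\cdot,\cdot)$ on $\bV$. If $X,Y,Z$ are eigenvectors of $\Lambda$ with eigenvalues $\lambda_1,\lambda_2,\lambda_3$, then
$$\cyc T(X,Y,Z)=-(\lambda_1+\lambda_2+\lambda_3)\,\kappa([X,Y],Z).$$
If $\fg$ is compact, all eigenvalues are negative and $d\omega\neq0$. In general $d\omega=0$ means that $\omega$, extended by zero on $\fk$, is a cocycle on $\fg$. By Whitehead's lemma this holds exactly when $\omega=\kappa(\xi,[\cdot,\cdot])$ for some $\xi\in\fg$, which gives (b).

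For a twistor space, $\Lambda$ has one eigenvalue $\lambda$ on $\bH^m$, of sign opposite to $\nu$. On the fibre it has an eigenvalue $\mu$, which takes each negative value for exactly one radius. The condition is $2\lambda+\mu=0$, which gives (d). \qed

\subsection{Proof of Theorem \ref{t2}}
By the eigenvalues of $z$, every invariant Hermitian metric makes $\cH$ and $V$ orthogonal. Its restriction to the irreducible module $\cH$ is unique up to a scale, which we fix.

Choose a $J$-invariant metric $h$ on $V$ for which $\fk$ is skew, and $\cH$ is symmetric in Type III and skew in Type IV. These are the background metrics of \cite[Section 8.1]{MN}. They exist because a real representation of a semisimple algebra has an inner product adapted to a given Cartan decomposition, and one can average it over $J$. The algebra $\cA=\End_\fl V$ is closed under $h$-adjoints, and its orthogonal elements form the group $\Gamma$.

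By \eqref{rad} and the absence of fixed vectors, $E_V$ is the subspace of $V_\bC$ killed by $\bar E_\cH$. The latter is the nilradical of the parabolic subalgebra $\fk_\bC\oplus\bar E_\cH$. By highest weight theory, passing to this subspace takes inequivalent irreducible $\fl_\bC$-modules to inequivalent irreducible $\fk_\bC$-modules. So restriction is an isomorphism of $*$-algebras
$$\cA\otimes\bC\longrightarrow\End_\fk E_V.$$

The invariant Hermitian metrics on $V$ therefore correspond to the positive elements $P=P_1+iP_2$ of $\cA\otimes\bC$. An element $f\in\cA^\times$ acts by $P\mapsto f^*Pf$. The conjugate $\bar P$ is positive too, so $P_1>0$. We may thus arrange $P_1=1$, and the elements $f$ preserving this normalisation are those of $\Gamma$. Then $P=1+iA$ with $A\in\operatorname{Lie}\Gamma$. The spectrum of $iA$ on $V_\bC$ is symmetric about zero, so $P>0$ if and only if $\|A\|_{\mathrm{op}}<1$.

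An isomorphism preserves the Chern connection. Hence two metrics give isomorphic spaces exactly when they are related by a graded automorphism of $V\rtimes\fl$. Such an automorphism preserves the radical $V$ and the element $z$, hence also $\cH$ and $\fl$. The graded automorphisms of $\fl$ form a real algebraic group with identity component $\Ad K$. So $K\cdot\cA^\times$ is a normal subgroup of finite index in the group of graded automorphisms of $V\rtimes\fl$. As $K$ fixes all the metrics, the theorem follows. \qed

\begin{rem}
A summand of real type and multiplicity $d$ contributes $\lfloor d/2\rfloor$ parameters. For $d\geq2$ this differs from the uniqueness stated in \cite[Theorem 1.2(iv)]{MN}; the skew part of the centraliser is then $\mathfrak{so}(d)$ and does not vanish. Likewise, in Type IV the metric on $V$ is $\fl$-invariant only when $A=0$. The spaces of Type IV in Theorem \ref{t1} and Definition \ref{dIV} may carry any of the metrics above, and not only the product metrics described in \cite{MN}.
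\end{rem}

\end{document}
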